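\documentclass[11pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Unique factorization and the phase problem]{Unique factorization
and the phase problem in crystallography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X-ray diffraction measures the absolute values of the structure factors
of a crystal but not their phases. For crystals with $n$ equal atoms in
the unit cell, Buhler and Reichstein proved that the squared absolute
values generate the field of invariants of the problem, and that for
$n \ge 4$ the denominators in the resulting formulas cannot be avoided.
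We give short proofs of both statements. The first comes down to the
irreducibility of the linear polynomial $1 + w_2 + \dots + w_n$, and the
second to one pair of $n$-tuples that works for every $n \ge 4$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect.intro}

Consider a crystal whose unit cell contains $n$ identical atoms, at
points ${\bf p}_1, \dots, {\bf p}_n$. Each vector ${\bf v}$ of the
reciprocal lattice has a structure factor
\[ E_{\bf v} = \sum_{j=1}^n \exp(2 \pi i \, {\bf v} \cdot {\bf p}_j) \, . \]
These numbers determine the crystal, but an experiment reports only
$|E_{\bf v}|$, and the phase problem asks for the rest. The individual
phases depend on the choice of origin. The ``structure invariants''
\begin{equation} \label{e.structure}
E_{{\bf v}_1} \cdots E_{{\bf v}_m} E_{-{\bf v}_1 - \dots - {\bf v}_m}
\end{equation}
do not. Reflecting the crystal in the origin conjugates them without
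changing the data, so one can only hope to recover their real parts.
Hauptman found exact formulas for $m = 2$ and $n \le 3$, and asked whether
there are such formulas for all $n$; see \cite[Section 1]{br}.

To turn this into algebra, put
$x_{hj} = \exp(2 \pi i \, {\bf v}_h \cdot {\bf p}_j)$ and form the arrays
$X_h = (x_{h1}, \dots, x_{hn})$ for $h = 1, \dots, m$. We multiply arrays
entry by entry, and write $\tr(X)$ for the sum of the entries of $X$. Twice
the real part of \eqref{e.structure} is
\begin{align*}
E_m(X_1, \dots, X_m) = {} & \tr(X_1) \cdots \tr(X_m) \,
\tr(X_1^{-1} \cdots X_m^{-1}) \\
& + \tr(X_1^{-1}) \cdots \tr(X_m^{-1}) \, \tr(X_1 \cdots X_m) \, .
\end{align*}
The measured quantities $|E_{r_1 {\bf v}_1 + \dots + r_m {\bf v}_m}|^2$,
for integers $r_1, \dots, r_m$, are the \emph{observables}
\[ q_{r_1, \dots, r_m} = \tr(X_1^{r_1} \cdots X_m^{r_m}) \,
\tr(X_1^{-r_1} \cdots X_m^{-r_m}) \, . \]
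For a single array we write $q_r(X) = \tr(X^r) \tr(X^{-r})$. In what
follows the $x_{hj}$ are independent variables over a field $k$ of
characteristic~$0$.

\begin{example}
For $n = 2$, multiplying out gives
$E_2 = 2(q_{1,0} + q_{0,1} + q_{1,1}) - 8$. Hauptman's formula for $n = 3$
is a quotient, with denominator $q_{1,0} + q_{0,1} + q_{1,1} - 3$; see
\cite[Examples 1.1 and 1.2]{br}.
\end{example}

Both $E_m$ and the observables are unchanged by the following operations.
\begin{description}
\item[a] Multiplying each array $X_h$ by its own nonzero scalar.
\item[b] Inverting all of the variables at once.
\item[c] Applying one permutation $\sigma \in \Sym_n$ to the entries of
every array.
\end{description}

The purpose of this paper is to give a short proof of the following theorem
of Buhler and Reichstein \cite[Theorem 1.3]{br}.

\begin{thm} \label{thm.main}
(1) (Theorem~\ref{thm.field}) A rational function of the $x_{hj}$ that is
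invariant under {\bf a}, {\bf b} and {\bf c} is a rational function of the
observables. This applies to $E_m$ for all $m$ and $n$.

\smallskip
(2) (Proposition~\ref{prop.regular}) If $n \ge 4$ and $m \ge 2$, then no
polynomial in the observables is equal to $E_m$.
\end{thm}

The only earlier proof we know of is the one in \cite{br}. For part (1) we
keep its opening step, which makes the problem one of finding a Galois
group. Buhler and Reichstein find this group in three stages. For one array
they classify the permutations of ordered pairs that preserve two
combinatorial relations \cite[Lemma 2.2]{br}. For several arrays they cut a
product of groups down to its diagonal \cite[Lemma 5.2]{br}. The case
$n = 2$ is argued separately. We replace all three by one observation: the
observable $q_{1, \dots, 1}$ has just two prime factors, so an automorphism
that fixes it can only preserve or exchange them, up to units.

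The principle that an irreducible polynomial is determined by its
autocorrelation, up to trivial changes, is classical in phase retrieval. It
appears in the work of Bruck and Sodin \cite{bs} and Hayes \cite{hayes},
and factorization is the basis of Rosenblatt and Seymour's theory of
homometric sets \cite{rs}. Our contribution is to apply it to the Galois
group.

For part (2), as in \cite{br}, we exhibit two points at which the
observables agree and $E_m$ does not. Buhler and Reichstein use $n$-th roots
of unity and generating functions for $n \ge 5$, and difference sets modulo
$13$ for $n = 4$. We use a single example, obtained by repeating one point
of a four-point configuration that goes back to Patterson \cite{patterson}.

The paper is arranged as follows. Section~\ref{sect.field} proves
part (1), with the finite set of generators of \cite[Theorems 2.1 and
5.1]{br}. Section~\ref{sect.second}, which is not needed for
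Theorem~\ref{thm.main}, recovers the other generating set given in that
paper. Section~\ref{sect.regular} proves part (2). We use only Newton's
identities, basic Galois theory and unique factorization of polynomials. We
do not treat the algorithms or the rationality results of \cite{br}.

\section{Any number of sets of variables}
\label{sect.field}

If $n = 1$, every function invariant under {\bf a} is constant. So let
$n \ge 2$, and set $N = n(n-1)$. By the \emph{ratios} of $X_h$ we mean the
$N$ distinct elements $x_{hi}/x_{hj}$ with $i \ne j$. Put
$t_{hj} = x_{hj}/x_{h1}$, so that $t_{h1} = 1$, and let
\[ R = k[\, t_{hj}^{\pm 1} \mid 1 \le h \le m, \ 2 \le j \le n \,] \, . \]
This Laurent polynomial ring is generated over $k$ by the ratios of
$X_1, \dots, X_m$. It has unique factorization, and its units are the
nonzero scalar multiples of the Laurent monomials. Its field of fractions
$L$ consists of the functions invariant under {\bf a}, as one sees by
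scaling $X_h$ by $1/x_{h1}$.

Let $\tau$ be the involution $x_{hj} \mapsto 1/x_{hj}$, and let
$\sigma \in \Sym_n$ act by $x_{hj} \mapsto x_{h \sigma(j)}$. The group
$G = \Sym_n \times \langle \tau \rangle$ then acts on $R$ and on $L$, and
$L^G$ is the field of functions invariant under {\bf a}, {\bf b} and
{\bf c}. Thus Theorem~\ref{thm.main}(1) is contained in the following
statement.

\begin{thm} \label{thm.field}
The field $L^G$ is equal to
\[ K := k\bigl( \, q_{1, \dots, 1}, \ q_r(X_h) \mid 1 \le h \le m, \
1 \le r \le N/2 \, \bigr) \, . \]
\end{thm}

The proof has two steps. The first is taken from \cite[Lemma 2.3]{br}, and
we include the argument.

\begin{lem} \label{lem.galois}
The extension $L/K$ is finite and Galois, and its Galois group permutes the
ratios of $X_h$ for each $h$.
\end{lem}

\begin{proof}
Fix $h$, and write
\[ f_h(z) = \prod_{i \ne j} \Bigl( z - \frac{x_{hi}}{x_{hj}} \Bigr)
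= \sum_{r=0}^N (-1)^r c_r z^{N-r} \, . \]
The $r$-th power sum of the roots is $q_r(X_h) - n$, so Newton's identities
give $c_r \in K$ for $r \le N/2$. The roots come in reciprocal pairs, so
$c_{N-r} = c_r$. Hence $f_h \in K[z]$. Since the ratios generate $L$, it is
the splitting field of $f_1 \cdots f_m$ over $K$, and the lemma follows.
\end{proof}

\begin{lem} \label{lem.factor}
Let $g$ be a $k$-automorphism of $L$ that fixes $q_{1, \dots, 1}$ and
permutes the ratios of $X_h$ for each $h$. Then $g$ is induced by an element
of~$G$.
\end{lem}

\begin{proof}
Since $g$ permutes the ratios, it restricts to an automorphism of $R$ that
takes monomials to monomials. Put $w_j = t_{1j} \cdots t_{mj}$. Then
$w_1 = 1$ and
\[ q_{1, \dots, 1} = u \cdot \tau(u) \, , \quad \text{where} \quad
u = 1 + w_2 + \dots + w_n \, . \]
We may use $w_2, \dots, w_n$ in place of $t_{12}, \dots, t_{1n}$ as
variables of the Laurent ring $R$. In these variables $u$ is a linear
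polynomial that divides no monomial, so it is prime in $R$. Hence so are
$\tau(u)$ and $g(u)$.

Now $g(u)$ divides $g(q_{1, \dots, 1}) = u \cdot \tau(u)$, so it is a unit
times $u$ or a unit times $\tau(u)$. Replacing $g$ by $\tau g$ in the second
case, we have
\[ g(w_1) + \dots + g(w_n) = \varepsilon w_1 + \dots + \varepsilon w_n \]
for a unit $\varepsilon$. Each side has $n$ terms, involving $n$ distinct
monomials. Thus $g(w_j) = \varepsilon w_{\sigma(j)}$ for some
$\sigma \in \Sym_n$, and $j = 1$ gives $\varepsilon = 1/w_{\sigma(1)}$.
Written out, this says that
\[ \prod_{h=1}^m g(t_{hj}) = \frac{w_{\sigma(j)}}{w_{\sigma(1)}}
= \prod_{h=1}^m \sigma(t_{hj}) \, . \]
On both sides the $h$-th factor is a monomial in the entries of $X_h$ alone.
Therefore $g(t_{hj}) = \sigma(t_{hj})$ for all $h$ and $j$, that is,
$g = \sigma$.
\end{proof}

We can now prove Theorem~\ref{thm.field}. The observables are $G$-invariant,
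so $K \subset L^G$. By the two lemmas, $L/K$ is Galois and every element of
$\Gal(L/K)$ is induced by an element of $G$. An element of $L^G$ is
therefore fixed by $\Gal(L/K)$, and so lies in $K$. \qed

\section{Another set of generators}
\label{sect.second}

Instead of linking all the arrays through $q_{1, \dots, 1}$, one can link
each of them to $X_1$. Put
\[ q_s^{(h)} = \tr(X_1^s X_h) \tr(X_1^{-s} X_h^{-1}) \, . \]
The next result is \cite[Theorem 6.1]{br}. The proof there also uses a
Vandermonde matrix, together with a multilinearization that we replace by a
count of degrees.

\begin{thm} \label{thm.second}
The field $L^G$ is generated over $k$ by the $q_r(X_1)$ with
$1 \le r \le N/2$, and the $q_s^{(h)}$ with $2 \le h \le m$ and
$0 \le s < N$.
\end{thm}

\begin{proof}
Let $K' \subset L^G$ be the field these elements generate, and let $L_1$ be
the field generated by the ratios of $X_1$. Theorem~\ref{thm.field} with
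$m = 1$ gives $L_1^G \subset K'$. For each $h \ge 2$, the equations
\[ \sum_{i \ne j} \Bigl( \frac{x_{1i}}{x_{1j}} \Bigr)^{s} \,
\frac{x_{hi}}{x_{hj}} = q_s^{(h)} - n \qquad (0 \le s < N) \]
form a linear system for the ratios of $X_h$, whose matrix is an invertible
Vandermonde matrix over $L_1$. Hence $L = K' L_1$, and
\[ [L : K'] \le [L_1 : L_1^G] \le [L : L^G] \, . \]
The second inequality holds because the image of $G$ in $\Aut(L_1)$ is a
quotient of its image in $\Aut(L)$. Since $K' \subset L^G$, the two fields
are equal.
\end{proof}

\section{Regular invariants}
\label{sect.regular}

We turn to polynomial formulas. Part (b) of the next proposition, which is
\cite[Proposition 7.1]{br}, is Theorem~\ref{thm.main}(2).

\begin{prop} \label{prop.regular}
Let $n \ge 4$.

\smallskip
(a) The function
\[ f(X) = E_2(X, X) = \tr(X)^2 \tr(X^{-2}) + \tr(X^{-1})^2 \tr(X^2) \]
is not a polynomial in the $q_r(X)$.

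\smallskip
(b) For $m \ge 2$, the function $E_m$ is not a polynomial in the
$q_{r_1, \dots, r_m}$.

\smallskip
\noindent In particular, the observables do not generate the $k$-algebra
$R^G$ for any $m \ge 1$.
\end{prop}

\begin{proof}
(a) Let $\omega$ be a square root of $-1$ in an extension of $k$, let
$s = 2$, and consider the $n$-tuples
\begin{equation} \label{e.pair}
x = (s, \, -s, \, \omega, \, 1, \dots, 1) \, , \qquad
y = (s, \, -s, \, -\omega, \, 1, \dots, 1) \, .
\end{equation}
For even $r$ we have $y^r = x^r$. For odd $r$ the first two entries cancel
in the trace, and since $-\omega = \omega^{-1}$ we get
\[ \tr(y^r) = n - 3 + \omega^{-r} = \tr(x^{-r}) \, . \]
In both cases $q_r(x) = q_r(y)$, so every polynomial in the $q_r$ takes the
same value at $x$ and $y$. But the same relations give
\begin{align*}
f(x) - f(y) & = \bigl( \tr(x)^2 - \tr(x^{-1})^2 \bigr)
\bigl( \tr(x^{-2}) - \tr(x^2) \bigr) \\
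& = 4(n-3) \, \omega \cdot 2 (s^{-2} - s^2) \ne 0 \, .
\end{align*}

(b) Substitute $X_1 = X_2 = X$ and $X_3 = \dots = X_m = (1, \dots, 1)$. This
turns $E_m$ into $n^{m-2} f(X)$ and $q_{r_1, \dots, r_m}$ into
$q_{r_1 + r_2}(X)$, so a polynomial formula for $E_m$ would
contradict~(a).
\end{proof}

\begin{remark}
Any nonzero $s$ with $s^4 \ne 1$ would serve in \eqref{e.pair}. For $n = 4$
and $s$ on the unit circle, this is the classical one-parameter family of
homometric four-point sets; see \cite{patterson},
\cite[Theorem 3.9]{rosenblatt}, and the picture in \cite[Section 1]{ej}.
For $n \ge 5$ the tuples have repeated entries. This does no harm, since an
identity between Laurent polynomials holds at every point with nonzero
coordinates.
\end{remark}

\begin{remark}
In the 2003 arXiv version of \cite{br}, the example for $n = 4$ appears to
contain a misprint. The set $\{0, 1, 4, 11\}$ used there is not a planar
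difference set modulo $13$, because $4 - 1 \equiv 1 - 11$. The proof above
does not use that example.
\end{remark}

\end{document}
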